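# A short proof of the reduction theorem for connected algebraic groups acting on rational threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Fanelli and Terpereau proved that, outside characteristics 2, 3 and 5, the connected automorphism group of a smooth rational projective threefold can be transferred to a projective bundle, an Umemura quadric fibration or a terminal Fano threefold of Picard rank one. We give a short proof, in which a single additive subgroup determines the generic fibre and a linearised direct image provides the model. We also recover their explicit list in characteristic zero, without using the classification of $\mathbb P^1$-bundles on which it was based.

## 1. Introduction

### 1.1. Aim and scope

Let $k$ be an algebraically closed field of characteristic $p\notin\{2,3,5\}$; the case $p=0$ is allowed.

Following Enriques and Fano, Umemura classified the maximal connected algebraic subgroups of $\mathrm{Bir}(\mathbb P^3_{\mathbb C})$ (see [Ume85, Ume88]). Blanc, Fanelli and Terpereau [BFT23] approached the question through the minimal model program (MMP). Their main reduction theorem, Theorem A, says that very few Mori fibre spaces are needed. Their Theorem E refines it to an explicit list when $p=0$.

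We reprove both theorems under their original hypotheses. No result of [BFT23] or of its companion [BFT22] is used. The Sarkisov links between the models, and the maximality statements deduced from them ([BFT23, Theorem F and Corollary G]), are not treated here.

### 1.2. Statement of the main results

For a square-free form $g\in k[u_0,u_1]$ of degree $2n\ge2$, the *Umemura quadric fibration* is
$$\mathcal Q_g=\{x_0^2-x_1x_2=g(u_0,u_1)x_3^2\}\subset\mathbb P(\mathcal O(n)^{\oplus3}\oplus\mathcal O)\longrightarrow\mathbb P^1 .$$
Its total space is smooth and its fibres are irreducible. The generic fibre has Picard rank one because $g$ is not a square. It is therefore a Mori fibration.

**Theorem A** (see §4.4 for the proof). *Let $\hat X$ be a smooth rational projective threefold and $G=\mathrm{Aut}^\circ(\hat X)$. Then $\hat X$ is $G$-birational to a Mori fibre space of one of these kinds:*

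1. *a $\mathbb P^1$-bundle over $\mathbb P^2$, over $\mathbb P^1\times\mathbb P^1$, or over $\mathbb F_a$ with $a\ge2$;*
2. *a $\mathbb P^2$-bundle over $\mathbb P^1$, or $\mathcal Q_g$ with $g$ square-free of degree $2n\ge2$;*
3. *a rational, $\mathbb Q$-factorial, terminal Fano threefold of Picard rank one.*

The proof rests on three propositions, in which $G$ is any connected linear algebraic group acting faithfully on $X$.

**Proposition B** (see §2.3). *Let $X\to S$ be an equivariant surjective morphism from a normal projective variety to a smooth projective curve or surface. Suppose that the generic fibre is smooth and has a birational morphism to $\mathbb P^n_{k(S)}$. Then $X$ is $G$-birational over $S$ to a $\mathbb P^n$-bundle.*

**Proposition C** (see §3). *Let $X\to Y$ be a Mori conic bundle with $X$ a rational threefold. If $G$ is not a torus, then $X$ is $G$-birational to a $\mathbb P^1$-bundle over a minimal rational surface.*

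**Proposition D** (see §4.4). *Let $X\to\mathbb P^1$ be a Mori del Pezzo fibration. If $G$ is not a torus, then $X$ is $G$-birational over $\mathbb P^1$ to a variety of Theorem A(2).*

The families in the next statement are defined in §5.1.

**Theorem E** (see §5.5). *Assume $p=0$. Every rational projective threefold $\hat X$ is $\mathrm{Aut}^\circ(\hat X)$-birational to one of the following:*

- *$\mathcal F_a^{b,c}$, where $(a,b,c)=(0,1,-1)$; or $a=0$, $b\ge2$, $|c|\le b$, $c\ne1$; or $a\ge2$, $-a<c<a(b-1)$; or $a\neq1$, $b=c=0$;*
- *$\mathcal P_b$ with $b\ge2$;*
- *$\mathcal U_a^{b,c}$ with $c=a(b-l)+2$, where $3\le l\le b$ if $a=1$, and $2\le l\le b$ if $a\ge2$;*
- *$\mathcal S_b$ with $b=1$ or $b\ge3$;*
- *$\mathcal R_{m,n}$ with $m=n$ or $m>2n$, and $(m,n)\ne(1,0)$;*
- *$\mathcal Q_g$ with $g$ square-free of degree at least $4$;*
- *a Fano threefold as in Theorem A(3), such as $\mathbb P^3$ or the smooth quadric $Q_3$.*

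This list is contained in that of [BFT23, Theorem E]. The further models given there ($\mathcal V_b$, $\mathcal W_b$ and the singular $\mathcal Q_g$) are not needed for this statement.

### 1.3. Comparison with earlier work

The strategy of [BFT22, BFT23] has since been carried to higher dimension [BF20, FZ24], to irrational bases [FoZ26], and to $\mathbb P^1$-bundles in positive characteristic [BTe26]. We know of no other proof of Theorem A. We keep the use of the MMP and change the following steps.

| Step | In [BFT23] | Here |
|---|---|---|
| Conic bundles | Sarkisov's standard models, the Artin–Mumford sequence, degree growth, discriminant curves, a descent lemma | $\mathbb G_a$ gives a point of odd degree |
| $\mathbb P^2$-fibrations | An induction on matrices over $k[t]$ | One direct image |
| Quadric fibrations | A hyperelliptic base change and subgroups of $\mathrm{PGL}_2$ over a function field | Isotropic subspaces have dimension at most one |
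| Explicit list | The classification of [BFT22], then non-maximality lemmas | One class in $H^1$, or one stabiliser |

Several ingredients are not new. The separate treatment of tori, Lemma 4.1, the use of monodromy, and the projection of a quadric from an invariant section come from [BFT23]. So do the maps to $\mathbb P^3$ and $Q_3$ in §5. The case division over $\mathbb P^2$ and the view of Umemura bundles as invariant extensions come from [BFT22]. Working with open orbits and affine bundles is Umemura's point of view. Direct images are a classical tool for conic bundles, and Floris and Zikas use them for fibrewise automorphisms of quadric fibrations [FZ24, §3.1].

### 1.4. Content of the sections

Section 2 collects standard facts and proves Proposition B. Section 3 treats conic bundles. Section 4 treats del Pezzo fibrations and completes the proof of Theorem A. Section 5 proves Theorem E.

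## 2. Preliminaries

**Notation.** Algebraic groups, including $\mathrm{Aut}^\circ$, are taken to be smooth. Throughout, $G$ is connected and linear, and its action on the total space has trivial scheme-theoretic kernel. This applies to $\mathrm{Aut}^\circ(\hat X)$ in Theorem A, which is linear because $\mathrm{Pic}(\hat X)$ is discrete.

Two varieties with regular $G$-actions are *$G$-birational* if there is an equivariant birational map between them. We write $\mathbb P(E)$ for the bundle of lines in $E$. When $p=0$, "a power of $p$" means $1$.

### 2.1. Mori fibrations

A Mori fibration is a contraction $\pi\colon X\to Y$ of normal projective varieties such that $\dim Y<\dim X$, $X$ is $\mathbb Q$-factorial and terminal, $-K_X$ is $\pi$-ample, and $\rho(X/Y)=1$. We use the following facts.

**Blanchard's lemma** [BSU13, Proposition 4.2.1]. An action of $G$ descends along any proper morphism $f$ with $f_*\mathcal O=\mathcal O$.

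**The MMP** ([BCHM10] for $p=0$, [BW17, Theorem 1.7] for $p>5$). A smooth projective threefold whose canonical class is not pseudo-effective has an MMP ending with a Mori fibration. Every step is $G$-equivariant: contractions by Blanchard's lemma, and flips because they are given by relative canonical algebras.

**Generic fibres** (see [Kol13]). Terminal threefolds have isolated singularities. So if $\dim X=3$, $\dim Y>0$ and $K=k(Y)$, the generic fibre $X_K$ is regular. It has Picard rank one and ample anticanonical class. If $\dim Y=2$ it is a conic, which is smooth since $p\neq2$.

**Tsen's theorem.** The function field of a curve over $k$ has trivial Brauer group. In particular, every conic over it has a point.

**The Lüroth–Castelnuovo theorem** (see [Zar58]). A curve or surface separably dominated by a rational variety is rational.

### 2.2. Tori and additive groups

If $G$ is not a torus, it contains a copy of $\mathbb G_a$, either in its unipotent radical or as a root subgroup. Every finite subgroup of $\mathbb G_a(k)$ has order a power of $p$.

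By Rosenlicht's theorem [Ros56, Theorems 2 and 10], a variety with a $\mathbb G_a$-action has a dense invariant open subset with a geometric quotient, and this quotient map has a section.

**Lemma 2.1.** *If $G$ is a torus, every rational projective $G$-threefold $X$ that is smooth is $G$-birational to $\mathbb P^3$.*

*Proof.* We may assume $r=\dim G\ge1$. An equivariant projective embedding shows that $k(X)$ is generated by eigenfunctions. By faithfulness, every character is the weight of a rational eigenfunction. Choose eigenfunctions $f_1,\dots,f_r$ whose weights form a basis of the character group.

Then $k(X)=k(X)^G(f_1,\dots,f_r)$. This extension is purely transcendental, since distinct monomials have distinct weights. By Lüroth–Castelnuovo, $k(X)^G=k(f_{r+1},\dots,f_3)$. The action is diagonal in the coordinates $f_1,f_2,f_3$. ∎

### 2.3. Linearised direct images

There is a central isogeny $\tilde G\to G$ with $\tilde G$ connected and $\mathrm{Pic}(\tilde G)=0$. If $G$ is reductive, we take $\tilde G$ to be the product of a simply connected semisimple group and a torus. Every line bundle on a normal $\tilde G$-variety has a $\tilde G$-linearisation (see [FI73, Bri18]). Below, *linearised* always refers to $\tilde G$.

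**Lemma 2.2.** *Let $\pi\colon X\to S$ be an equivariant surjective morphism from a normal projective variety to a smooth projective curve or surface. Suppose that the generic fibre $X_K$ is smooth, and let $M$ be a globally generated line bundle on $X_K$. Then $H^0(X_K,M)^\vee$ is the generic fibre of a linearised vector bundle $E$ on $S$ for which the map $X\dashrightarrow\mathbb P(E)$ given by $|M|$ is $\tilde G$-equivariant.*

*Proof.* Extend $M$ to a line bundle on the smooth locus of $X$, and linearise it. Its direct image $\mathcal M$ on $X$ is coherent because $X$ is normal. The sheaves $\mathcal M$, $\pi_*\mathcal M$ and $E=(\pi_*\mathcal M)^\vee$ inherit linearisations by flat base change.

The sheaf $E$ is the dual of a coherent sheaf, so it is reflexive. It is locally free because $S$ is smooth of dimension at most two. Finally, the evaluation map $\pi^*\pi_*\mathcal M\to\mathcal M$ is equivariant. ∎

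*Proof of Proposition B.* Take for $M$ the pull-back of $\mathcal O_{\mathbb P^n}(1)$. Then $X\dashrightarrow\mathbb P(E)$ is birational, so the action of $\tilde G$ on $\mathbb P(E)$ factors through $G$. ∎

## 3. Mori conic bundles over surfaces

**Lemma 3.1.** *Let $\pi\colon X\to Y$ be a Mori conic bundle over a surface, and $K=k(Y)$. If $U=\mathbb G_a$ acts non-trivially on $X$, then $X_K\simeq\mathbb P^1_K$.*

*Proof.* It suffices to find a point of $X_K$ over an extension of odd degree. Together with the canonical class, it gives a divisor of degree one.

Suppose first that $U$ acts trivially on $Y$. It then acts non-trivially on $X_{\bar K}\simeq\mathbb P^1$, with exactly one fixed point. The residue field of this point is purely inseparable over $K$, so its degree is a power of $p$.

Suppose now that $U$ acts non-trivially on $Y$. Rosenlicht's theorem gives a dense invariant open set $Y_0\subset Y$ and a curve $C\subset Y_0$ meeting every orbit of $Y_0$ exactly once. We may assume that $\pi$ is smooth over $Y_0$. By Tsen's theorem, $\pi$ has a rational section $s$ over $C$. The dominant map
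$$U\times C\to Y,\qquad (u,c)\mapsto u\cdot c,$$
therefore lifts rationally to $X$, by $(u,c)\mapsto u\cdot s(c)$.

As a set, a general fibre of $U\times C\to Y$ is a coset of a finite subgroup of $U(k)$. So the separable degree of this map is a power of $p$, as is the inseparable degree. Hence $k(U\times C)$ has odd degree over $K$. ∎

*Proof of Proposition C.* By Lemma 3.1, $X_K\simeq\mathbb P^1_K$. The surface $Y$ is rational by Lüroth–Castelnuovo. Resolve it equivariantly, by repeatedly blowing up singular points and normalising. Then contract $(-1)$-curves to reach a minimal rational surface $S$, on which $G$ acts by Blanchard's lemma. Apply Proposition B to the normalised graph of $X\dashrightarrow S$. ∎

## 4. Mori del Pezzo fibrations over $\mathbb P^1$

In this section $\pi\colon X\to\mathbb P^1$ is a Mori del Pezzo fibration. We write $K=k(\mathbb P^1)$, $\bar X=X_{\bar K}$, and $d$ for the degree of $\bar X$.

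### 4.1. Some generalities

If $p=0$, then $\bar X$ is smooth. For $p\ge7$ we use two known results, as [BFT23] does.

- A regular del Pezzo surface is geometrically normal, with at worst rational double points over $\bar K$ [BT22, Theorem 3.7].
- A rational double point on the geometric generic fibre of a morphism of smooth varieties has type $A_{p^e-1}$ [Sch08, §6].

**Lemma 4.1.** *If $\bar X$ is singular, then $p=7$, $d\in\{1,2\}$ and $\rho(\bar X)\in\{2,3\}$.*

*Proof.* The minimal resolution of $\bar X$ has Picard rank $10-d$. The exceptional curves are independent in the orthogonal lattice of its canonical class, which has rank $9-d\le8$. Hence $p=7$, there is a single singular point, of type $A_6$, and $\rho(\bar X)=4-d$.

If $d=3$, the lattice $A_6$ would have finite index in $E_6$. This is impossible, since their discriminants are $7$ and $3$. ∎

### 4.2. Actions of the additive group

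**Lemma 4.2.** *If $U=\mathbb G_a$ acts on $X$ and acts non-trivially on $\mathbb P^1$, then $\bar X\simeq\mathbb P^2$.*

*Proof.* In a suitable coordinate, $U$ acts on $\mathbb P^1$ by $t\mapsto t+\varphi(u)$, with $\varphi$ a non-zero additive polynomial. Let $\Gamma\subset U(k)$ be the finite group of roots of $\varphi$. It acts on $F=\pi^{-1}(0)$.

The action map $U\times F\to\pi^{-1}(\mathbb A^1)$ is the base change of the finite map $\varphi\colon U\to\mathbb A^1$. In particular $F_{\bar K}\simeq\bar X$.

Let $C$ be the sum of the curves in the $\Gamma$-orbit of an irreducible curve of $F$. Then $U\cdot C$ is closed in $\pi^{-1}(\mathbb A^1)$, and its closure $D$ in $X$ is a divisor meeting $F$ exactly along $C$. By $\Gamma$-invariance, $D|_F$ is a positive multiple of $C$. Since $\rho(X/\mathbb P^1)=1$, the class of $C$ is proportional to $K_F$. Such classes span the invariants, so
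$$\mathrm{NS}(F)_{\mathbb Q}^\Gamma=\mathbb Q K_F. \tag{1}$$

If $p=0$, then $\Gamma$ is trivial and $\rho(F)=1$. If $p>0$, every non-trivial irreducible representation of $\Gamma\simeq(\mathbb Z/p)^r$ over $\mathbb Q$ has dimension $p-1$. As $\rho(F)\le9$, we get $\rho(F)=1$ or $p=\rho(F)=7$.

In all cases $F$ is smooth, by Lemma 4.1. If $\rho(F)=7$, then $F$ is a cubic surface. The $7$-group $\Gamma$ preserves one of its $27$ lines, which contradicts (1). Hence $F\simeq\mathbb P^2$. ∎

**Lemma 4.3.** *If $U=\mathbb G_a$ acts non-trivially on $X$, then $X_K$ is either $\mathbb P^2_K$ or a smooth quadric in $\mathbb P^3_K$.*

*Proof.* It is enough to show that $\bar X$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. Indeed, the Galois-invariant class $-\frac13K_{\bar X}$ or $-\frac12K_{\bar X}$ then comes from a line bundle on $X_K$, since $\mathrm{Br}(K)=0$. By Lemma 4.2, we may assume that $U$ acts trivially on $\mathbb P^1$, and hence non-trivially on $\bar X$.

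Suppose that $\bar X$ is smooth. If $d\le6$, the action descends to $\mathbb P^2$ and fixes three non-collinear points. This is impossible for a non-trivial action of $\mathbb G_a$. If $d=7$ or $\bar X\simeq\mathbb F_1$, one of the $(-1)$-curves is Galois-invariant, contrary to $\rho(X_K)=1$. Only the two stated surfaces remain.

Suppose that $\bar X$ is singular, so that $p=7$ and $d\le2$. We work over the separable closure $K^s$, over which the generic fibre is still regular. The anticanonical system, or its double if $d=1$, gives an equivariant double cover [HW81]:

- if $d=2$, of $\mathbb P^2$, branched along a quartic $B$;
- if $d=1$, of a quadric cone in $\mathbb P^3$, branched at the vertex and along a cubic section $B$ avoiding the vertex.

The local equation $w^2=f$ shows that $B$ is regular, because $X_{K^s}$ is. It also shows that $B$ is geometrically reduced, because $\bar X$ is normal. Being connected, $B$ is integral, and its $K^s$-points are dense.

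If $U$ moved one of these points, Lüroth's theorem would give $B\simeq\mathbb P^1$. But $B$ has arithmetic genus $3$ or $4$. So $U$ fixes $B$ pointwise. As $B$ is irreducible and spans its ambient projective space, $U$ acts trivially on that space. It then acts trivially on the double cover, a contradiction. ∎

### 4.3. Quadric fibrations over $\mathbb P^1$

**Lemma 4.4.** *Suppose that $X_K$ is a smooth quadric and that $G$ is not a torus. Then $X$ is $G$-birational over $\mathbb P^1$ to a $\mathbb P^2$-bundle if $G$ is not reductive, and to some $\mathcal Q_g$ if $G$ is reductive.*

*Proof.* Lemma 2.2 gives a linearised bundle $E$ of rank four, with generic fibre $V$, such that $X_K=\{q=0\}\subset\mathbb P(V)$. The group $\tilde G(k)$ acts semilinearly on $V$ and preserves $q$ up to scalars. We use two facts.

(i) Totally isotropic subspaces of $V$ have dimension at most one. Indeed, $X_K$ contains no line, since $\rho(X_K)=1$.

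(ii) Every $\mathbb G_a\subset\tilde G$ acts trivially on $\mathbb P^1$, by Lemma 4.2.

*The non-reductive case.* Let $N$ be the group of $k$-points of the unipotent radical of $\tilde G$ that act trivially on $\mathbb P^1$. It is normal in $\tilde G(k)$, and by (ii) it acts non-trivially on $V$. Its elements are unipotent $K$-linear similitudes, hence isometries.

The subspace $(V^N)^\perp$ is non-zero and $N$-stable. By Kolchin's theorem it contains a non-zero fixed vector. Thus $V^N\cap(V^N)^\perp$ is non-zero and totally isotropic. By (i) it is a line, and it is stable under $\tilde G(k)$.

This line extends to an invariant line subbundle $E_1\subset E$. Projection from the corresponding point of $X_K$ is an equivariant birational map $X\dashrightarrow\mathbb P(E/E_1)$.

*The reductive case.* Write $\tilde G=H\times Z$, with $H\neq1$ semisimple and simply connected, and $Z$ a torus. The group $H$ is generated by root subgroups. By (ii), it acts $K$-linearly on $V$ and preserves $q$.

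For a maximal torus of $H$, the sum of the positive weight spaces of $V$ is totally isotropic, and opposite weight spaces are dual. By (i), the weights are $\chi,0,0,-\chi$. The kernel of the action is finite, so $H=\mathrm{SL}_2$ and we may regard $\chi$ as a positive integer. This integer is non-zero in $k$, since otherwise the non-central subgroup scheme $\mu_p$ would act trivially.

Let $v\ne0$ have weight $\chi$, and let $e,f,h$ be the usual basis of $\mathfrak{sl}_2$. Since $efv=\chi v\ne0$, the weight $\chi-2$ occurs. Hence $\chi\in\{1,2\}$. If $\chi=1$, then $v$ and $fv$ span dual weight spaces, whereas invariance of $q$ gives $\langle v,fv\rangle=0$. So $\chi=2$.

Over $k$, the vector $v$ generates a quotient of the Weyl module of highest weight $2$ [Jan03, II.2.13]. As $p\ne2$, this is the simple module $\mathfrak{sl}_2$. On its $K$-span, $q$ is a multiple of the invariant form $x_0^2-x_1x_2$, and this multiple is non-zero by (i). We obtain an orthogonal decomposition
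$$V\simeq(\mathfrak{sl}_2\otimes K)\oplus K.$$

The sheaves $\mathcal A=(\mathfrak{sl}_2^\vee\otimes E)^H$ and $\mathcal B=E^H$ are therefore $Z$-linearised line bundles. Put $\mathcal N=\mathcal A\otimes\mathcal B^{-1}$. Then $X$ is equivariantly birational to the hypersurface
$$x_0^2-x_1x_2=g$$
in the total space of $\mathfrak{sl}_2\otimes\mathcal N$, where $g$ is a non-zero $Z$-invariant rational section of $\mathcal N^{2}$.

Write $\mathrm{div}(g)=2D+R$, with all coefficients of $R$ in $\{0,1\}$. The divisor $D$ is invariant, so we may replace $\mathcal N$ by $\mathcal N(-D)\simeq\mathcal O(n)$. Now $g$ is a square-free form of degree $2n$. By (i) it is not constant. The closure of the hypersurface in $\mathbb P((\mathfrak{sl}_2\otimes\mathcal N)\oplus\mathcal O)$ is $\mathcal Q_g$. ∎

### 4.4. Proofs of Proposition D and Theorem A

*Proof of Proposition D.* The group $G$ contains $\mathbb G_a$, so Lemma 4.3 applies. If $X_K\simeq\mathbb P^2_K$, use Proposition B. Otherwise use Lemma 4.4. ∎

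*Proof of Theorem A.* If $G$ is a torus, Lemma 2.1 gives $\mathbb P^3$. Otherwise run an MMP to obtain a Mori fibration $X\to Y$. If $Y$ is a point, we are in case (3). If $Y$ is a curve, it is $\mathbb P^1$ by Lüroth's theorem, and Proposition D gives case (2). If $Y$ is a surface, Proposition C gives case (1). ∎

## 5. Refinement of Theorem A in characteristic zero

From now on $p=0$. A $G$-variety is called *listed* if it is $G$-birational to a variety of Theorem E.

### 5.1. Some families of bundles

Let $u=(u_0,u_1)$ be homogeneous coordinates on $\mathbb P^1$. For $a\ge0$, we view $\tau\colon\mathbb F_a\to\mathbb P^1$ as the total space of $\mathcal O(a)$ together with a section $\sigma$ at infinity, so that $\sigma^2=-a$. The fibre coordinate $y$ has degree $a$.

Put $L_{b,m}=\mathcal O(b\sigma)\otimes\tau^*\mathcal O(m)$. For $b\ge0$ we have
$$\tau_*L_{b,m}=\bigoplus_{i=0}^b y^i\,\mathcal O(m-ai),\qquad R^1\tau_*L_{b,m}=0. \tag{2}$$

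In this notation the families of [BFT23] are the following.

- $\mathcal F_a^{b,c}=\mathbb P(L_{b,ab-c}\oplus\mathcal O)$ over $\mathbb F_a$.
- $\mathcal P_b=\mathbb P(\mathcal O(b)\oplus\mathcal O)$ over $\mathbb P^2$.
- $\mathcal R_{m,n}=\mathbb P(\mathcal O\oplus\mathcal O(m-n)\oplus\mathcal O(m))$ over $\mathbb P^1$, for $m\ge n\ge0$.
- For $a,b\ge1$, $0\le l\le b$ and $c=a(b-l)+2$, the bundle $\mathcal U_a^{b,c}\to\mathbb F_a$ is the projective completion of the $L_{b,al-2}$-torsor with Čech class $y^l/(u_0u_1)$.
- $\mathcal S_b=\mathbb P(\kappa_*\mathcal O(-b-1,0))$, where $\kappa\colon\mathbb P^1\times\mathbb P^1\to\mathbb P^2$ is the quotient by the exchange of factors. Classically, $\mathcal S_1\simeq\mathbb P(T_{\mathbb P^2})$ [Sch61].

For $a\ge1$ and $m\in\mathbb Z$, let $T_{a,m}$ be the total space of $\mathcal O(a)\oplus\mathcal O(m)$, with fibre coordinates $y,z$ of degrees $a,m$. Call an action on $T_{a,m}$ *triangular* if it respects the projections $T_{a,m}\to\mathbb F_a\setminus\sigma\to\mathbb P^1$. Automorphisms of $\mathbb A^1$ are affine, so such an action factors through the algebraic group of maps
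$$(u,y,z)\mapsto\big(\phi(u),\ \alpha y+P(u),\ \beta z+Q(u,y)\big). \tag{3}$$
Here $\phi\in\mathrm{GL}_2$, $\alpha,\beta\in k^*$, and $P,Q$ are weighted homogeneous polynomials of degrees $a,m$.

**Lemma 5.1.** *The following $G$-varieties are listed:*

1. *$T_{a,m}$ with a triangular action;*
2. *$\mathbb P^2$-bundles over $\mathbb P^1$;*
3. *decomposable $\mathbb P^1$-bundles over $\mathbb P^2$ or $\mathbb F_0$.*

*Proof.* We begin with (1) for $m>a$. If $a=1$, the maps (3) act on $\mathcal P_m$, and $m\geq2$. If $a\ge2$, put $b=\lfloor m/a\rfloor$ and $c=ab-m$. Then $Q$ is a section of $L_{b,m}$, so these maps act on $\mathcal F_a^{b,c}$. Moreover $-a<c<a(b-1)$.

For (2), a bundle $\mathcal R_{m,n}$ that does not appear in Theorem E has $(m,n)=(1,0)$ or $m>n\ge1$. The first is the blow-up of a line in $\mathbb P^3$, and Blanchard's lemma applies. In the second case, $G$ preserves the Harder–Narasimhan filtration. It thus acts triangularly on the open set $T_{m-n,m}$, which has just been treated.

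In (1) with $m\le a$, the polynomial $Q$ has degree at most one in $y$. The action is then affine on the fibres over $\mathbb P^1$, and extends to a $\mathbb P^2$-bundle.

For (3), we have $\mathcal P_0=\mathcal R_{0,0}$, and $\mathcal P_1$ is the blow-up of a point in $\mathbb P^3$. For $\mathcal F_0^{b,c}$ we may assume $b\ge|c|$, by exchanging the rulings and the summands. If it does not appear in Theorem E, then $b=1$ or $c=1$. One of its projections to $\mathbb P^1$ then has generic fibre $\mathbb F_1$, and Proposition B leads to case (2). ∎

### 5.2. Invariant sections

Let $S$ be $\mathbb P^2$ or $\mathbb F_a$, and let $X=\mathbb P(E)$ with $E$ a linearised bundle of rank two on $S$.

An invariant rational section of $X\to S$ gives an invariant saturated subsheaf $E_1\subset E$ of rank one. It is a line bundle, and it is a subbundle outside a finite set $\Sigma$ of fixed points. Over $S\setminus\Sigma$, the complement $A$ of the section is an equivariant torsor under the linearised line bundle
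$$L=E_1^{2}\otimes(\det E)^{-1}.$$

**Lemma 5.2.** *Suppose that $A$ has a section, not necessarily invariant, over a dense invariant open set $\Omega\subset S\setminus\Sigma$. Then $X$ is listed. This holds in particular if $H^1(\Omega,L)=0$.*

*Proof.* Use the section to identify $A|_\Omega$ with $L|_\Omega$. An element $g\in\tilde G$ acts by the linearisation, followed by translation by a section $\gamma(g)$. We have
$$\gamma\in k[\tilde G]\otimes H^0(\Omega,L),$$
so the sections $\gamma(g)$ span a finite-dimensional space.

They therefore all lie in $H^0(S,L(nD))$ for some $n$, where $D$ is the divisorial part of $S\setminus\Omega$. As $D$ is invariant, $G$ acts by affine maps on the total space of $L(nD)$.

If $S$ is $\mathbb P^2$ or $\mathbb F_0$, complete this total space and apply Lemma 5.1(3). If $S=\mathbb F_a$ with $a\ge1$, restrict it to $\mathbb F_a\setminus\sigma$ and apply Lemma 5.1(1). ∎

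### 5.3. $\mathbb P^1$-bundles over Hirzebruch surfaces

**Proposition 5.3.** *If $S=\mathbb F_a$ with $a\ge0$, then $X=\mathbb P(E)$ is listed.*

*Proof.* The generic fibre of $X\to\mathbb F_a\to\mathbb P^1$ is a Hirzebruch surface $\mathbb F_b$.

If $b=0$, apply Lemma 2.2 to its second ruling. This shows that $X$ is $G$-birational to some $\mathbb F_a\times_{\mathbb P^1}\mathbb F_c$, with both projections equivariant. If $ac=0$, this is a decomposable bundle over $\mathbb F_0$. Otherwise it contains $T_{a,c}$, with a triangular action. Lemma 5.1 applies in both cases.

Assume $b\ge1$. The negative curve of $\mathbb F_b$ gives an invariant rational section, for which $L\simeq L_{b,m}$ for some $m$.

*Case 1: $G$ fixes a point of $\mathbb P^1$.* Remove this point and $\tau(\Sigma)$ from $\mathbb P^1$, and let $\Omega$ be the preimage of the remaining affine curve. By (2), $H^1(\Omega,L)=0$, and Lemma 5.2 applies.

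In the remaining cases $G$ surjects onto $\mathrm{Aut}(\mathbb P^1)$. Then $\Sigma=\emptyset$, and $A$ has an invariant class $\xi\in H^1(\mathbb F_a,L)$. By Lemma 5.2 we may assume $\xi\neq0$.

*Case 2: $a=0$.* If $G$ fixes a point of the other factor, apply the preceding arguments to the other ruling. Otherwise the image of $G$ is $\mathrm{PGL}_2\times\mathrm{PGL}_2$ or, up to conjugation, the diagonal subgroup.

The first is impossible, because $H^1(L)=H^0(\mathcal O(b))\otimes H^1(\mathcal O(m))$ has no non-zero vector fixed by $\mathrm{SL}_2\times\mathrm{SL}_2$. In the second case, apply Lemma 5.2 to the complement of the diagonal, which is affine.

*Case 3: $a\ge1$.* The Levi decomposition gives a homomorphism $\mathrm{SL}_2\to\tilde G$ inducing the standard action on $\mathbb P^1$. Being reductive, $\mathrm{SL}_2$ fixes a point in the affine space of sections of $\tau$ disjoint from $\sigma$. We take this section to be $y=0$. Then (2) gives a decomposition of $\mathrm{SL}_2$-modules
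$$H^1(\mathbb F_a,L)=\bigoplus_{i=0}^b y^i\,H^1(\mathbb P^1,\mathcal O(m-ai)).$$
The module $H^1(\mathcal O(j))$ is zero or irreducible of dimension $-j-1$. So $m=al-2$ for some $0\le l\le b$, and $\xi$ is a multiple of $y^l/(u_0u_1)$. Thus $X\simeq\mathcal U_a^{b,c}$ with $c=a(b-l)+2$. This bundle appears in Theorem E unless $(a,l)=(1,2)$ or $l\le1$.

For these exceptions, let $A'$ be the restriction of $A$ to $\mathbb F_a\setminus\sigma$. It is $G$-invariant. It has fibre coordinates $z_i$ over $\{u_i\ne0\}$, with $z_0-z_1=y^l/(u_0u_1)$.

If $(a,l)=(1,2)$, put $w_i=u_iz_i$. This identifies $A'$ with the complement of a line in
$$Q_3=\{u_1w_0-u_0w_1=y^2\}\subset\mathbb P^4.$$
The group $G$ acts on $H^0(A',-K_{A'})=H^0(Q_3,-K_{Q_3})$, and hence on $Q_3$.

If $l\le1$, write an element of $G$ in the form (3), using charts at the source and the target. A change of chart alters $Q$ by terms of degree at most one in $y$. So the derivatives $\partial^2Q/\partial y^2$ glue to a weighted homogeneous polynomial of degree $m-2a<0$, which must vanish. Hence $G$ acts by affine maps on the fibres of the affine-plane bundle $A'\to\mathbb P^1$. Apply Lemma 5.1(2) to its projective completion. ∎

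### 5.4. $\mathbb P^1$-bundles over $\mathbb P^2$

**Proposition 5.4.** *If $S=\mathbb P^2$, then $X=\mathbb P(E)$ is listed.*

*Proof.* Let $H$ and $N$ be the image and the kernel of $G\to\mathrm{PGL}_3$. If $H$ fixes a point, pull $E$ back to the blow-up $\mathbb F_1$ and use Proposition 5.3. Assume that $H$ fixes no point.

If $H$ preserves a line, it acts on it through all of $\mathrm{PGL}_2$. It must contain the translations of the complementary plane, since otherwise it would be reductive and would fix a point. So $H$ is $k^2\rtimes\mathrm{SL}_2$ or $k^2\rtimes\mathrm{GL}_2$. If $H$ preserves no line, it is irreducible, hence semisimple. It is then $\mathrm{PGL}_3$ or the group $\mathrm{PGL}_2$ of a smooth conic.

In all cases there is an open orbit $\Omega=G/G_s$, which is either affine or equal to $\mathbb P^2$. So every line bundle on $\Omega$ has $H^1=0$. We have $X|_\Omega=G\times^{G_s}\mathbb P^1$, and this variety is determined by the action $\theta\colon G_s\to\mathrm{PGL}_2$ on the fibre.

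A fixed point of $\theta$ gives an invariant section over $\Omega$, and Lemma 5.2 applies. Assume that $\theta$ has no fixed point. By faithfulness, $\theta$ is non-trivial on every non-trivial subgroup of $N$ that is normal in $G$.

The unipotent radical of $N$ is trivial, since otherwise its unique fixed point in the fibre would be fixed by $G_s$. The radical of $N$ is thus a torus, central in $G$. It is trivial too, since otherwise $G_s$ would fix both of its fixed points. So $N^\circ$ is semisimple or trivial.

*Case 1: $N^\circ$ has a simple factor $N_1$.* Then $\theta|_{N_1}$ is an isogeny onto $\mathrm{PGL}_2$. A Borel subgroup $B\subset N_1$ has a unique fixed point $\epsilon(t)$ in the fibre over each $t\in\Omega$. The section $\epsilon$ is invariant under the centraliser of $N_1$, which generates $G$ together with $N_1$. The map $(nB,t)\mapsto n\,\epsilon(t)$ therefore makes $X$ $G$-birational to $\mathbb P^1\times\mathbb P^2=\mathcal R_{0,0}$.

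*Case 2: $N$ is finite and $\Omega$ is $\mathbb P^2$ or $\mathbb A^2$.* Since $\Omega$ is simply connected, $G_s$ is connected, and so $\theta$ is surjective. It kills the central subgroup $N$, whence $G=H$. Up to conjugation, $H_s$ has only one surjection onto $\mathrm{PGL}_2$, namely its action on $\mathbb P(T_s\mathbb P^2)$. So $X$ is $G$-birational to $\mathbb P(T_{\mathbb P^2})=\mathcal S_1$.

*Case 3: $N$ is finite and $H=\mathrm{PGL}_2$.* Then $G$ is a quotient of $\mathrm{SL}_2$. The stabiliser of $s$ in $\mathrm{SL}_2$ is generated by a maximal torus $\mathbb G_m$ and an element $w$ that inverts it, with $w^2=-1$.

As $\theta$ has no fixed point, the torus acts non-trivially on the fibre. In a suitable coordinate, $t\in\mathbb G_m$ acts by $x\mapsto t^rx$ with $r>0$, and $w$ acts by $x\mapsto1/x$. The relation $w^2=-1$ gives $r=2n$.

The same action occurs on the fibre of $\mathcal S_{n-1}$, because $\kappa_*\mathcal O(-n,0)$ has weights $\pm n$ at $\kappa(0,\infty)$. So $X$ is $G$-birational to $\mathcal S_{n-1}$, which appears in Theorem E unless $n\in\{1,3\}$.

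For $n=1$, the same $\theta$ arises from the diagonal action on $\mathbb P^1\times\mathbb P^2$. For $n=3$, $X$ has an open orbit $\mathrm{PGL}_2/\mathfrak S_3$, which is also the open orbit in the space $\mathbb P^3$ of binary cubics. ∎

### 5.5. Proof of Theorem E

Take an equivariant resolution of $\hat X$ [Kol07, Proposition 3.9.1] and apply Theorem A.

The $\mathbb P^1$-bundles obtained there come from Proposition B, so they have the form $\mathbb P(E)$ with $E$ linearised. They are listed by Propositions 5.3 and 5.4. The $\mathbb P^2$-bundles are listed by Lemma 5.1.

It remains to consider $\mathcal Q_g$ with $\deg g=2$. We may take $g=u_0u_1$. Then $[x_0:x_1:x_2:u_0x_3:u_1x_3]$ defines a birational morphism $\mathcal Q_g\to Q_3$, which is equivariant by Blanchard's lemma. ∎

## References

[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

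[BF20] J. Blanc, E. Floris, *Connected algebraic groups acting on Fano fibrations over $\mathbb P^1$*, arXiv:2011.04940.

[BFT22] J. Blanc, A. Fanelli, R. Terpereau, *Automorphisms of $\mathbb P^1$-bundles over rational surfaces*, Épijournal Géom. Algébrique 6 (2022), Art. 23.

[BFT23] J. Blanc, A. Fanelli, R. Terpereau, *Connected algebraic groups acting on three-dimensional Mori fibrations*, Int. Math. Res. Not. (2023); arXiv:1912.11364.

[Bri18] M. Brion, *Linearization of algebraic group actions*, Handbook of Group Actions IV, 2018.

[BSU13] M. Brion, P. Samuel, V. Uma, *Lectures on the structure of algebraic groups and geometric applications*, Hindustan Book Agency, 2013.

[BT22] F. Bernasconi, H. Tanaka, *On del Pezzo fibrations in positive characteristic*, J. Inst. Math. Jussieu 21 (2022).

[BTe26] J. Blanc, R. Terpereau, *Automorphisms of $\mathbb P^1$-bundles over rational surfaces in positive characteristic*, arXiv:2610.35024.

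[BW17] C. Birkar, J. Waldron, *Existence of Mori fibre spaces for 3-folds in char $p$*, Adv. Math. 313 (2017).

[FI73] R. Fossum, B. Iversen, *On Picard groups of algebraic fibre spaces*, J. Pure Appl. Algebra 3 (1973).

[FoZ26] P. Fong, S. Zimmermann, *Automorphism groups of Mori Del Pezzo fibrations over an irrational curve*, arXiv:2603.26416.

[FZ24] E. Floris, S. Zikas, *Umemura quadric fibrations and maximal subgroups of $\mathrm{Cr}_n(\mathbb C)$*, arXiv:2402.05021.

[HW81] F. Hidaka, K. Watanabe, *Normal Gorenstein surfaces with ample anti-canonical divisor*, Tokyo J. Math. 4 (1981).

[Jan03] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[Kol07] J. Kollár, *Lectures on resolution of singularities*, Princeton Univ. Press, 2007.

[Kol13] J. Kollár, *Singularities of the minimal model program*, Cambridge Univ. Press, 2013.

[Ros56] M. Rosenlicht, *Some basic theorems on algebraic groups*, Amer. J. Math. 78 (1956).

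[Sch08] S. Schröer, *Singularities appearing on generic fibers of morphisms between smooth schemes*, Michigan Math. J. 56 (2008).

[Sch61] R. L. E. Schwarzenberger, *Vector bundles on the projective plane*, Proc. London Math. Soc. 11 (1961).

[Ume85] H. Umemura, *On the maximal connected algebraic subgroups of the Cremona group II*, Adv. Stud. Pure Math. 6 (1985).

[Ume88] H. Umemura, *Minimal rational threefolds II*, Nagoya Math. J. 110 (1988).

[Zar58] O. Zariski, *On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface*, Illinois J. Math. 2 (1958).
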